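# Nonbinary Codes Correcting Localized Errors Meet the Hamming Bound Almost up to Error Fraction One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-ary code corrects $t$ localized errors if it tolerates arbitrary changes in a set of $t$ positions that is known to the encoder but not to the decoder. Ahlswede, Bassalygo and Pinsker conjectured that the best rate of such codes, at length $n$ and $t=\tau n$, equals the Hamming bound for every $\tau<1/2$. They proved this for $\tau$ up to about $1/2-1/(4q)$. For all sufficiently large $q$, we show that the Hamming bound is attained exactly whenever $\tau\le 1/2-q^{-q/2000}$. In the remaining interval we attain it to within $q^{-q/2000}$ nats; the conjecture stays open there. Our codes are random decision trees in which the letters permitted in one block depend on the error positions in the preceding block. We show that this dependence costs no rate.

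## I. Introduction

Localized errors were introduced by Bassalygo, Gelfand and Pinsker [1]. Before transmission, the encoder is told a set of at most $t$ positions. The symbols in these positions may be changed arbitrarily, and all other symbols arrive intact. The decoder knows only $t$ and must always recover the message. For binary codes, the optimal rate equals the Hamming bound for every error fraction $\tau<1/2$ [1]. Over any alphabet, the rate is zero for $\tau>1/2$.

Larger alphabets have proved more difficult. Ahlswede, Bassalygo and Pinsker [2] studied the nonbinary case and conjectured that the Hamming bound remains tight for all $\tau<1/2$. In [3] they established tightness up to a threshold at distance about $1/(4q)$ from $1/2$; see also [4]. We know of no later extension of this range. The conjecture predicts a jump in the rate at $\tau=1/2$, since the Hamming bound is positive there for $q\ge3$.

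This paper determines the optimal rate, for large alphabets, outside an interval whose length is superexponentially small in $q$. Inside that interval we determine the rate up to a superexponentially small error. We do not settle the conjecture in full.

We keep the general plan of [3]. The error set is covered by a slightly larger set, the decoder learns the cover from data that it has already decoded, and a small amount of side information starts the process. The difficulty lies in the side information. A reserved letter can mark where it is placed, but that letter also occurs in the data, and near $\tau=1/2$ these occurrences let the errors forge a mark. Removing the letter from the data costs rate.

We let the marking letter at each position depend on the error set in the preceding block. The data can then avoid the marking letter while remaining uniformly distributed on average over the error set. The dependence must survive the passage from the error set to its cover, and it must resist manipulation by the errors. We obtain both properties from dense random statistics, which we analyze by second moment and entropy arguments.

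Section II sets up the model, and Section III reviews the known bounds and the covering computation. Section IV states the theorem and outlines its proof. Section V discusses the interval that remains. The full proofs are in Appendices A–C.

## II. Notation, Definitions, and Channel Model

Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. We write $[n]=\{1,\dots,n\}$. The indicator vector of a set $E$ is $1_E$, and $1_E-a$ is obtained by subtracting the scalar $a$ from each entry. Norms are Euclidean.

The alphabet is $\mathcal X=\{0,1,\dots,q-1\}$, with $q\ge3$. For $x\in\mathcal X^n$ and $E\subseteq[n]$, define the subcube
$$Q(x,E)=\{y\in\mathcal X^n:\ y_i=x_i\text{ for all }i\notin E\}.$$

A code with $M$ messages correcting $t$ localized errors consists of an encoder $f$ and a decoder $g:\mathcal X^n\to[M]$. The encoder assigns a word $f(m,E)\in\mathcal X^n$ to every $m\in[M]$ and every $E\subseteq[n]$ with $|E|\le t$. We require
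$$g(y)=m\qquad\text{for all }y\in Q(f(m,E),E).$$
Let $M_q(n,t)$ be the largest possible $M$, and put
$$C_q(\tau)=\liminf_{n\to\infty}\frac1n\log M_q(n,\lfloor\tau n\rfloor),\qquad R_H(\tau)=\log q-h(\tau)-\tau\log(q-1).$$

## III. Background

The Hamming bound holds for localized errors [1], [2]:
$$M_q(n,t)\le q^n\Big/\sum_{i\le t}\binom ni(q-1)^i. \tag{1}$$

We recall a short proof. Let $\mathcal E$ be a family of sets closed under taking subsets, and suppose that $\mathcal D\subseteq\mathcal X^n$ contains a subcube $Q(x,E)$ for each $E\in\mathcal E$. We claim that $|\mathcal D|\ge\sum_{E\in\mathcal E}(q-1)^{|E|}$. Let $\mathcal D'$ and $\mathcal D''$ be the sets of words of length $n-1$ having, respectively, at least one extension and all $q$ extensions in $\mathcal D$. Then $|\mathcal D|\ge|\mathcal D'|+(q-1)|\mathcal D''|$. Apply induction to $\mathcal D'$ with the family $\{E\in\mathcal E:n\notin E\}$, and to $\mathcal D''$ with $\{E\setminus\{n\}:n\in E\in\mathcal E\}$. The claim, applied to each decoding region, gives (1).

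Thus the rate is at most $R_H(\tau)$ for $\tau<1/2$. The result of [3] (see also [4]) is that $C_q(\tau)=R_H(\tau)$ for
$$\tau<\frac12-\frac{q-2}{2q(2q-3)}. \tag{2}$$
This is our baseline, although our proof does not use it.

The reason that covering can attain $R_H$ is the following identity. For $0<\tau<1/2$, set
$$\rho=\frac{\tau q}{q-1},\qquad \theta=\frac{\tau}{(q-1)(1-\tau)},\qquad \alpha_0=\log\big(q(1-\tau)\big),\qquad \beta_0=\log\frac1\theta .$$
Then
$$\theta\le\frac1{q-1},\qquad \rho=\theta+(1-\theta)\tau,\qquad \alpha_0-\beta_0\tau=R_H(\tau). \tag{3}$$

Let $P(F)$ be the law of a subset of $[r]$ containing each position independently with probability $\rho$. Let $P_\theta(F|E)$ be the law of the set obtained from $E$ by adding each other position independently with probability $\theta$. Since $\rho+(1-\rho)q=q(1-\tau)$, we have, for $E\subseteq F\subseteq[r]$,
$$P(F)\,q^{\,r-|F|}=e^{\alpha_0r-\beta_0|E|}\,P_\theta(F|E). \tag{4}$$
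The left side is the probability of guessing the cover $F$, multiplied by the number of words that can be sent outside $F$.

## IV. Main Result

**Theorem 1.** *There is an absolute constant $q_0$ such that the following hold for all $q\ge q_0$, with $\varepsilon_q=q^{-q/2000}$.*

*(a) For $0<\tau\le 1/2-\varepsilon_q$,*
$$\lim_{n\to\infty}\frac1n\log M_q(n,\lfloor\tau n\rfloor)=\log q-h(\tau)-\tau\log(q-1).$$

*(b) For every $0<\tau<1/2$,*
$$R_H(\tau)-\varepsilon_q\le C_q(\tau)\le R_H(\tau).$$

*Remark 1.* The interval left open by (2) has length $(1+o(1))/(4q)$. Part (a) reduces this length to $q^{-\Omega(q)}$, with no loss in rate.

*Remark 2.* We have not optimized the constants, and the value of $q_0$ given by the proof is very large. The theorem does not improve on (2) for small alphabets.

*Proof Outline.* We cut the word into columns of a fixed length $\ell$. A small set of columns, called a key, is marked, and the identity of the key carries the side information.

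To mark a column whose error-free positions form the set $S$, the encoder writes a prescribed word $z(S)$. The decoder gives each received column a score: the size of the largest set $S$ on which the column agrees with $z(S)$. Marked columns then score at least $(1-\tau)\ell$ on average. If the score of a data column exceeds its number of error positions by at most $\gamma\ell$, the two kinds of column are separated whenever $2\tau+\gamma<1$. The errors can still forge a bounded number of keys, and we resolve these by a tournament. This reduces the problem to finding a random partition of $\mathcal X^\ell$ with many cells of small score (Proposition 1).

Next, we divide a column into layers of length $r$. The marking letter at position $i$ of a layer is $0$ or $1$, according to the sign of a statistic $\Gamma_i$ of the set $S$ in the preceding layer. The data may use the opposite letter at position $i$, provided that the same statistic, evaluated on the cover, is far from zero. Lemma 1 couples the cover with a data word that obeys this rule and is uniform up to a factor of $2$. Hence the rule costs only a constant factor per layer in (4).

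Finally, the cover adds only a fraction $O(1/q)$ of the positions to the error set. It therefore changes a statistic appreciably with probability $q^{-\Omega(q)}$. On the other hand, changing $k$ elements of a set changes at most $k/2$ statistics appreciably. Together, these facts give $\gamma=q^{-\Omega(q)}$.

## V. The Remaining Interval

Some restriction on the data letters is unavoidable near $\tau=1/2$. To see this, fix a message $m_0$ and a set $E'$ of size $t<n/2$. Let $R$ be any set of $n-2t$ positions outside $E'$, and let $E=[n]\setminus(E'\cup R)$, so that $|E|=t$. If $m\ne m_0$, then $f(m,E')$ must differ from $f(m_0,E)$ somewhere on $R$, since otherwise their subcubes intersect.

Thus the words $f(m,E')$, $m\neq m_0$, omit a pattern on every such $R$. By the $q$-ary Sauer–Shelah lemma of Karpovsky and Milman [5], their number is at most
$$\sum_{i<n-2t}\binom{n-t}{i}(q-1)^{n-t-i}.$$
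As $\tau\to1/2$, this is the count for an alphabet with one letter missing. Our construction lets the missing letter vary with the error set.

The quantity $\varepsilon_q$ enters at a single step, the tail estimate (8) below. We can leave the exceptional positions of that estimate in place, which shortens the range of $\tau$, or correct them, which reduces the rate. We do not know how to avoid both losses.

## Appendix A: Proof of Theorem 1

The upper bounds follow from (1). The lower bounds rest on two statements, which are proved in Appendices B and C.

A *marking rule* of length $\ell$ assigns a word $z(S)\in\mathcal X^\ell$ to every $S\subseteq[\ell]$. Its *score* is
$$v(y)=\max\{|S|:\ y_i=z_i(S)\text{ for all }i\in S\}.$$
A subset of $\mathcal X^\ell$ is *$\gamma$-good for $E$* if it contains a subcube $Q(x,E)$ on which $v\le|E|+\gamma\ell$.

**Proposition 1.** *Fix a marking rule of length $\ell$, a random partition $\mathcal P$ of $\mathcal X^\ell$, and constants $\alpha\in\mathbb R$ and $\beta,\gamma\ge0$. Suppose that, for every $E\subseteq[\ell]$, the expected number $\lambda(E)$ of cells of $\mathcal P$ that are $\gamma$-good for $E$ satisfies*
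$$\lambda(E)\ge e^{\alpha\ell-\beta|E|}.$$
*Then $C_q(\tau)\ge\alpha-\beta\tau$ whenever $2\tau+\gamma<1$.*

For the second statement, let
$$\varphi(s,s')=\operatorname{sign}(ss')\min(|s|,|s'|).$$
This function is positively homogeneous and satisfies $\varphi(-s,-s')=\varphi(s,s')$. It is $1$-Lipschitz in the maximum norm, being continuous and piecewise equal to $\pm s$ or $\pm s'$. Given vectors $a_i,a_i'\in\mathbb R^r$, $i\in[r]$, put
$$\Gamma_i(u)=\frac{\varphi(\langle a_i,u\rangle,\langle a_i',u\rangle)}{\sqrt r},\qquad \Delta=\frac{\sqrt{\log q}}{16}.$$
A word $c\in\mathcal X^r$ is *admissible* for $F\subseteq[r]$ if, for all $i$,
$$c_i=0\ \Rightarrow\ \Gamma_i(1_F-\rho)>2\Delta,\qquad c_i=1\ \Rightarrow\ \Gamma_i(1_F-\rho)<-2\Delta.$$

**Lemma 1.** *Let $q$ exceed a suitable absolute constant, and let $\rho\in[1/4,3/4]$. For all large $r$, the vectors $a_i,a_i'$ can be chosen with the following properties.*

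1. *$\sum_i\big(\langle a_i,u\rangle^2+\langle a_i',u\rangle^2\big)\le 9r\|u\|^2$ for all $u\in\mathbb R^r$.*
2. *Each vector has squared norm at most $2r$, and entries of absolute value at most $r^{1/4}$.*
3. *There is a stochastic kernel $\Psi(F|c)$ from $\mathcal X^r$ to the subsets of $[r]$ such that, for every $F$,*
$$q^{-r}\sum_{c\text{ admissible for }F}\Psi(F|c)\ \ge\ \tfrac12P(F). \tag{5}$$

From now on, $q$ is large enough for Lemma 1 to apply and for $\Delta^2\ge18$.

### 1. The range $\tau<1/4$

Take $z(S)=(0,\dots,0)$, so that $v$ counts zeros. Draw $F\subseteq[\ell]$ from $P$, and partition $\mathcal X^\ell$ into the $q^{\ell-|F|}$ subcubes $Q(x,F)$.

By Markov's inequality, at least half of these subcubes have at most $2\ell/q$ zeros outside $F$. If $F\supseteq E$, each such subcube is $(2/q)$-good for $E$: choose $x$ equal to $2$ on $F$. Summing (4) over $F\supseteq E$ gives
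$$\lambda(E)\ge\tfrac12e^{\alpha_0\ell-\beta_0|E|}.$$
Since $2\tau+2/q<1$, Proposition 1 and (3) give $C_q(\tau)\ge R_H(\tau)-(\log2)/\ell$. Let $\ell\to\infty$.

### 2. Two stability estimates

In the rest of the proof, $1/4\le\tau<1/2$, so $\rho\in[1/4,3/4]$. Take the vectors of Lemma 1.

For $S,E\subseteq[r]$, property 1 and the Lipschitz property of $\varphi$ give
$$\sum_i|\Gamma_i(1_S-\tau)-\Gamma_i(1_E-\tau)|^2\le9|S\triangle E|.$$
As $\Delta^2\ge18$, it follows that
$$\#\{i:\ |\Gamma_i(1_S-\tau)-\Gamma_i(1_E-\tau)|>\Delta\}\le\tfrac12|S\triangle E|. \tag{6}$$

For $E\subseteq F\subseteq[r]$, define the set of *exceptional* positions
$$V(E,F)=\{i:\ |\Gamma_i(1_F-\rho)-(1-\theta)\Gamma_i(1_E-\tau)|>\Delta\}.$$
Fix $E$, and draw $F$ from $P_\theta(\cdot|E)$. By (3),
$$\xi:=(1_F-\rho)-(1-\theta)(1_E-\tau)=1_F-\mathbb E1_F. \tag{7}$$
The entries of $\xi$ are independent, centered, bounded by $1$ in absolute value, and have variance at most $\theta$.

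By property 2, $\langle a_i,\xi\rangle/\sqrt r$ has variance at most $2\theta$, and its summands are bounded by $r^{-1/4}$. The same holds for $a_i'$. Using the homogeneity and Lipschitz property of $\varphi$, and then Bernstein's inequality, we get for large $r$
$$\Pr\{i\in V(E,F)\}\le4\exp\left(-\frac{\Delta^2}{4\theta+\frac23\Delta r^{-1/4}}\right)\le4e^{-(q-1)\Delta^2/5}=\frac\eta2, \tag{8}$$
where
$$\eta=8q^{-(q-1)/1280}.$$

Let $\mathcal G(E)=\{F\supseteq E:|V(E,F)|\le\eta r\}$. Markov's inequality and (4) show that, for every $E\subseteq[r]$,
$$\sum_{F\in\mathcal G(E)}P(F)q^{\,r-|F|}\ge\tfrac12e^{\alpha_0r-\beta_0|E|}. \tag{9}$$

### 3. The marking rule and the partition

Let $\ell=Nr$, and identify $[\ell]$ with $[N]\times[r]$. We write $S=(S_1,\dots,S_N)$ and $E=(E_1,\dots,E_N)$ for sets split into layers. Put $z_{1,i}(S)=0$ and, for $j\ge2$,
$$z_{j,i}(S)=\begin{cases}0,&\Gamma_i(1_{S_{j-1}}-\tau)<0,\\ 1,&\text{otherwise.}\end{cases}$$

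The partition is generated by a random decision tree, which reads the layers in the order $N,N-1,\dots,1$. At the root, draw $F_N$ from $P$. At a node where $F_j$ has been chosen, branch on the letters of layer $j$ outside $F_j$. This gives $q^{r-|F_j|}$ children. If $j\ge2$, do the following independently at each child:

- complete the letters just read to a word $c_j\in\mathcal X^r$, using independent uniform letters on $F_j$;
- draw $F_{j-1}$ from $\Psi(\cdot|c_j)$.

The leaves are subcubes, and they partition $\mathcal X^\ell$.

### 4. Counting suitable leaves

Fix $E\subseteq[\ell]$. Call a leaf *suitable* if, along its path, $F_j\in\mathcal G(E_j)$ for every $j$, and $c_j$ is admissible for $F_{j-1}$ for every $j\ge2$.

Consider a node at which $F_j$ is fixed, with $j\ge2$. Each $c\in\mathcal X^r$ is consistent with exactly one child, and that child is completed to $c$ with probability $q^{-|F_j|}$. By (5), for any $F$, the expected number of children with $F_{j-1}=F$ and $c_j$ admissible for $F$ is at least
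$$\tfrac12\,q^{\,r-|F_j|}P(F). \tag{10}$$
Multiplying over the layers and applying (9), the expected number of suitable leaves is at least
$$2^{-(N-1)}\prod_{j=1}^N\ \sum_{F\in\mathcal G(E_j)}P(F)q^{\,r-|F|}\ \ge\ 4^{-N}e^{\alpha_0\ell-\beta_0|E|}. \tag{11}$$

### 5. Suitable leaves are good

For a suitable leaf, let $x$ equal the letter $2$ on every $F_j$, and the letters read by the tree elsewhere. Since $E_j\subseteq F_j$, the leaf contains $Q(x,E)$.

Take $y\in Q(x,E)$, and let $S$ be any set on which $y$ agrees with $z(S)$. Put
$$A_j=|S_j\setminus E_j|,\qquad B_j=|E_j\setminus S_j|.$$

Let $j\ge2$ and $i\in S_j\setminus E_j$. Then $x_{j,i}=y_{j,i}=z_{j,i}(S)\in\{0,1\}$. Hence $i\notin F_j$, and this letter is $c_{j,i}$. Suppose that $i\notin V(E_{j-1},F_{j-1})$.

- If the letter is $0$, admissibility gives $\Gamma_i(1_{E_{j-1}}-\tau)>\Delta$, while the marking rule gives $\Gamma_i(1_{S_{j-1}}-\tau)<0$.
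- If the letter is $1$, admissibility gives $\Gamma_i(1_{E_{j-1}}-\tau)<-\Delta$, while the marking rule gives $\Gamma_i(1_{S_{j-1}}-\tau)\ge0$.

In both cases $i$ is counted in (6) for the pair $S_{j-1},E_{j-1}$. Therefore
$$A_j\le\eta r+\tfrac12(A_{j-1}+B_{j-1})\qquad(j\ge2). \tag{12}$$
Summing over $j$, and using $A_1\le r$, we obtain
$$|S|-|E|=\sum_j(A_j-B_j)\le2r+2N\eta r.$$
Every suitable leaf is thus $\gamma$-good for $E$, with $\gamma=2/N+2\eta$.

If $\tau<1/2-\eta$, choose $N$ so that $2\tau+\gamma<1$. Proposition 1, with (11) and (3), gives
$$C_q(\tau)\ge R_H(\tau)-\frac{\log4}{r}.$$
Let $r\to\infty$. Since $\eta<\varepsilon_q$ for large $q$, this proves part (a).

### 6. Correcting the exceptional positions

For part (b), let $\mathcal W$ be the set of words in $\{0,1,*\}^r$ with at most $\eta r$ entries different from $*$. Then
$$|\mathcal W|\le e^{r(h(\eta)+\eta\log2)}.$$

Modify the tree as follows. After forming $c_j$, choose a uniform element of $\mathcal W$. Write its entries other than $*$ over $c_j$, and call the result $\tilde c_j$. Draw $F_{j-1}$ from $\Psi(\cdot|\tilde c_j)$.

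Now call a leaf suitable if $F_j\in\mathcal G(E_j)$ for every $j$ and, for every $j\ge2$:

- $\tilde c_j$ is admissible for $F_{j-1}$;
- $c_j$ is obtained from $\tilde c_j$ by changing to $2$ every letter $0$ or $1$ in the positions $V(E_{j-1},F_{j-1})$.

Given $F\in\mathcal G(E_{j-1})$ and a word $\tilde c$ admissible for $F$, the second condition determines $c$. At least one element of $\mathcal W$ turns this $c$ into $\tilde c$. Hence (10) remains valid with an extra factor $1/|\mathcal W|$, and (11) with an extra factor $|\mathcal W|^{-N}$.

In a suitable leaf, $c_j$ is admissible for $F_{j-1}$ and has no letter $0$ or $1$ in an exceptional position. The term $\eta r$ therefore disappears from (12), and we may take $\gamma=2/N$. For any $\tau<1/2$, choose $N$ with $2\tau+2/N<1$ and let $r\to\infty$. Proposition 1 gives
$$C_q(\tau)\ge R_H(\tau)-h(\eta)-\eta\log2.$$
Finally, $h(\eta)+\eta\log2\le\eta\log(2e/\eta)\le\varepsilon_q$ for large $q$. This proves part (b). ∎

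## Appendix B: Proof of Proposition 1

We may assume that $\alpha-\beta\tau>0$. Fix $0<R<\alpha-\beta\tau$, and choose $\delta,\sigma>0$ so small that
$$2\tau+\gamma+4\delta+2\sigma<1,\qquad(1-2\sigma)\alpha-\beta\tau>R. \tag{13}$$

Let $M=\lceil e^{nR}\rceil$. Divide the positions into $K=\lfloor n/\ell\rfloor$ columns of length $\ell$, and ignore any left over. In this appendix, $E_j$ and $y_j$ denote the parts of $E$ and $y$ in column $j$. For an error set, $\sum_j|E_j|\le\tau n\le\tau\ell(K+1)$. All estimates below are for large $n$.

### 1. Keys

Let $L=\lceil\ell/(\delta\sigma)^2\rceil$. By a theorem of Erdős [6], there is a tournament on a finite set $[T]$ in which every set of at most $L$ vertices is beaten by a single vertex outside it. The number $T$ does not depend on $n$.

A *label* is a pair $(k,w)\in[T]\times[K^4]$. For each label, independently form a *key* $U_{k,w}\subseteq[K]$ by including each column independently with probability $\sigma$. A label with key $U$ is *heavy* for $E$ if
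$$\sum_{j\in U}|E_j|>(\tau+\delta)\sigma K\ell.$$

We claim that, with probability tending to one:

1. every key has size between $(1-\delta)\sigma K$ and $(1+\delta)\sigma K$;
2. the keys of two distinct labels share at most $2\sigma^2K$ columns;
3. every error set has at most $L$ heavy labels.

The first two statements follow from Hoeffding's inequality, because the number of labels is polynomial in $K$. For fixed $E$, the same inequality shows that a given label is heavy with probability at most
$$e^{-2(\delta\sigma K-1)^2/K}\le e^{-\delta^2\sigma^2K}.$$
The third statement therefore fails with probability at most
$$2^{\ell K}(TK^4)^{L+1}e^{-(L+1)\delta^2\sigma^2K}\le(TK^4)^{L+1}(2/e)^{\ell K}\longrightarrow0.$$
Fix keys with all three properties.

### 2. Trees

Independently for each label, construct a random tree as follows. List the columns outside its key in increasing order, and apply a uniformly random cyclic shift, obtaining $j_1,\dots,j_{K'}$. Here $(1-2\sigma)K\le K'\le K$.

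Each node at depth $i-1$, for $i\le K'$, carries an independent copy of $\mathcal P$, whose cells are the children of that node. A received word determines a path: at depth $i-1$, follow the cell containing $y_{j_i}$. Give the leaves independent uniform colors in $[M]$.

A leaf is *good for $E$* if, for every $i$, the $i$th cell on its path is $\gamma$-good for $E_{j_i}$. Fix a label, an error set $E$ and a message $m$, and write $\lambda_i=\lambda(E_{j_i})$. By the hypothesis and (13),
$$\lambda_i\ge e^{-\beta\ell},\qquad\prod_{i=1}^{K'}\lambda_i\ge e^{\alpha(1-2\sigma)K\ell-\beta\tau n}\ge M.$$

Since $\sum_i\log\lambda_i\ge0$, some cyclic shift makes all partial sums of the numbers $\log\lambda_i$ nonnegative: start just after a minimum partial sum. Such a shift is chosen with probability at least $1/K$. Condition on it, and let $Z$ count the good leaves of color $m$. Then
$$\mathbb EZ=M^{-1}\prod_i\lambda_i\ge1.$$

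A node has at most $q^\ell$ children. The expected number of ordered pairs of good leaves whose paths first differ in the $i$th cell is thus at most
$$\Big(\prod_{i'<i}\lambda_{i'}\Big)\,q^{2\ell}\,\Big(\prod_{i'>i}\lambda_{i'}\Big)^2.$$
Both leaves have color $m$ with probability $M^{-2}$. Consequently,
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\frac1{\mathbb EZ}+\sum_i\frac{q^{2\ell}}{\lambda_i^2\prod_{i'<i}\lambda_{i'}}\le1+K(qe^\beta)^{2\ell}.$$

By the Cauchy–Schwarz inequality, and after removing the conditioning, the tree has a good leaf of color $m$ with probability at least $c_0/K^2$. Here $c_0>0$ does not depend on $n$, $E$ or $m$.

For fixed $(k,E,m)$, the $K^4$ trees with labels $(k,w)$ all fail with probability at most $e^{-c_0K^2}$. There are only $e^{O(K)}$ such triples. We can therefore fix trees so that, for every $(k,E,m)$, the tree of some label $(k,w)$ has a leaf of color $m$ that is good for $E$.

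### 3. Encoding

Given $(m,E)$, choose $k\in[T]$ that beats the first component of every heavy label. In particular, no label $(k,w)$ is heavy. Choose $w$ and a good leaf of color $m$ in the tree of $(k,w)$.

In each column $j\in U_{k,w}$, send $z([\ell]\setminus E_j)$. In each other column $j$, send a word $x_j$ such that $Q(x_j,E_j)$ lies in the corresponding cell of the path and $v\le|E_j|+\gamma\ell$ on this subcube.

### 4. Decoding

Say that a label with key $U$ is *raised* if
$$\sum_{j\in U}v(y_j)\ge(1-\tau-2\delta)\sigma K\ell.$$
The transmitted label is raised. Indeed, $v(y_j)\ge\ell-|E_j|$ on its key, the key has at least $(1-\delta)\sigma K$ columns, and the label is not heavy.

Consider any other label that is not heavy, with key $U'$. At most $2\sigma^2K$ of its columns are marked, and $v\le\ell$ on those. Hence
$$\sum_{j\in U'}v(y_j)\le\big(\tau+\delta+\gamma(1+\delta)+2\sigma\big)\sigma K\ell<(1-\tau-2\delta)\sigma K\ell,$$
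by (13). Every other raised label is therefore heavy.

It follows that $(k,w)$ is the unique raised label whose first component beats the first components of all other raised labels. The decoder selects this label, follows its tree, and outputs the color of the leaf. Every received column outside the key lies in the intended cell, so the output is $m$.

Thus $C_q(\tau)\ge R$. Let $R\uparrow\alpha-\beta\tau$. ∎

## Appendix C: Proof of Lemma 1

Let all entries of the vectors $a_i,a_i'$ be independent standard Gaussian variables. The largest singular value of a $2r\times r$ Gaussian matrix exceeds $\sqrt{2r}+\sqrt r+x$ with probability at most $e^{-x^2/2}$ [7]. So property 1 holds with probability tending to one. The same is true of property 2, by Gaussian and chi-square tail bounds and a union bound.

We show that property 3 holds with probability greater than $1/2$. The second moment computation uses the evenness of $\varphi$, as in the analysis of the symmetric binary perceptron [8].

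### 1. An auxiliary channel

For independent standard Gaussian variables $G,G'$, put
$$p=\Pr\{\varphi(G,G')>8\Delta\}=2\Pr\{G>\tfrac12\sqrt{\log q}\}^2.$$
For large $q$, we have $q^{-1/2}\le p\le1/2$. With $\zeta=1/3072$, we may therefore assume that
$$\kappa:=\frac1{q\zeta p}\le\frac12.$$

For $F\subseteq[r]$, let $u_F=(1_F-\rho)/\|1_F-\rho\|$. Since $\rho\in[1/4,3/4]$,
$$\|1_F-\rho\|\ge\sqrt r/4. \tag{14}$$

Given $F$, generate $\omega\in\{0,1,*\}^r$ with independent coordinates as follows. Write $\varphi_i=\varphi(\langle a_i,u_F\rangle,\langle a_i',u_F\rangle)$.

- If $\varphi_i>8\Delta$, set $\omega_i=0$ with probability $\zeta$.
- If $\varphi_i<-8\Delta$, set $\omega_i=1$ with probability $\zeta$.
- In all other cases, set $\omega_i=*$.

For fixed vectors, let $\mu$ be the law of $\omega$ when $F$ is drawn from $P$. Define $\nu(0)=\nu(1)=\zeta p$ and $\nu(*)=1-2\zeta p$, and put
$$\chi=\sum_\omega\frac{\mu(\omega)^2}{\nu^{\otimes r}(\omega)}.$$

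### 2. The second moment

We have $\Pr\{\omega_i=b\mid F\}=f_b(\langle a_i,u_F\rangle,\langle a_i',u_F\rangle)$. Each $f_b$ is an even function on $\mathbb R^2$ with Gaussian mean $\nu(b)$. Their Gaussian variances satisfy
$$\sum_b\frac{\operatorname{Var}f_b}{\nu(b)}\le\zeta+\zeta+\frac{2\zeta^2p}{1-2\zeta p}\le3\zeta.$$

For two sets $F,F'$, the corresponding arguments $Y,Y'$ of $f_b$ are standard Gaussian vectors in $\mathbb R^2$ with correlation $s=\langle u_F,u_{F'}\rangle$. An even function has only even degrees in its Hermite expansion. Hence
$$\mathbb E[f_b(Y)f_b(Y')]\le\nu(b)^2+s^2\operatorname{Var}f_b.$$
The pairs $(a_i,a_i')$ are independent. For independent $F,F'$ drawn from $P$, it follows that
$$\mathbb E\chi\le\mathbb E(1+3\zeta s^2)^r\le\mathbb E\,e^{3\zeta rs^2}.$$

Let $X=\langle1_F-\rho,\,1_{F'}-\rho\rangle$. By (14), $|s|\le16|X|/r$, and so $3\zeta rs^2\le X^2/(4r)$. The variable $X$ is a sum of $r$ independent centered variables in $[-1,1]$, whence $\mathbb Ee^{xX}\le e^{x^2r/2}$ for all real $x$. With an independent standard Gaussian variable $G$,
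$$\mathbb E\chi\le\mathbb Ee^{X^2/(4r)}=\mathbb Ee^{GX/\sqrt{2r}}\le\mathbb Ee^{G^2/4}=\sqrt2.$$

Thus $\chi\le3$ with probability greater than $1/2$. Fix vectors for which $\chi\le3$ and properties 1 and 2 hold.

### 3. Hall's condition

Let $\mathcal S$ be a nonempty family of subsets of $[r]$, and put $d=-\log P(\mathcal S)$. Let $\mathcal N(\mathcal S)$ be the set of words admissible for at least one member of $\mathcal S$.

Draw $F$ from $P$ conditioned on $\mathcal S$, and let $\mu_{\mathcal S}$ be the resulting law of $\omega$. Then $\mu_{\mathcal S}\le e^d\mu$ pointwise. By Jensen's inequality,
$$D(\mu_{\mathcal S}\|\nu^{\otimes r})\le d+\log\sum_\omega\mu_{\mathcal S}(\omega)\frac{\mu(\omega)}{\nu^{\otimes r}(\omega)}\le2d+\log3. \tag{15}$$

Independently, choose $I\subseteq[r]$ by including each position independently with probability $\kappa$. If $i\in I$ and $\omega_i\in\{0,1\}$, set $c_i=\omega_i$. In all other positions, choose $c_i$ independently and uniformly from $\{2,\dots,q-1\}$. By (14), the word $c$ is admissible for $F$. In particular, $c\in\mathcal N(\mathcal S)$.

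If $\omega$ had law $\nu^{\otimes r}$, this procedure would produce a uniform word, because $\kappa\zeta p=1/q$. Let $d_i$ be the relative entropy, with respect to $\nu$, of the conditional law of $\omega_i$ given $\omega_1,\dots,\omega_{i-1}$, averaged over the conditioning. The chain rule gives $\sum_id_i=D(\mu_{\mathcal S}\|\nu^{\otimes r})$.

For fixed $I$, the chain rule and convexity bound the relative entropy of $\omega_I$ from $\nu^{\otimes I}$ by $\sum_{i\in I}d_i$. Data processing and (15) now give
$$r\log q-H(c)\le\mathbb E\sum_{i\in I}d_i\le\kappa(2d+\log3)\le d+\log2.$$
Since $H(c)\le\log|\mathcal N(\mathcal S)|$, we conclude that
$$P(\mathcal S)\le2q^{-r}|\mathcal N(\mathcal S)|. \tag{16}$$

### 4. The kernel

We use the supply–demand form of Hall's theorem [9]. In a bipartite graph, prescribed supplies on the left can be routed within prescribed capacities on the right if and only if each set of left vertices has total supply at most the total capacity of its neighborhood.

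By (16), there are numbers $J(F,c)\ge0$, vanishing unless $c$ is admissible for $F$, such that
$$\sum_cJ(F,c)=P(F),\qquad\sum_FJ(F,c)\le2q^{-r}.$$
For each $c$, the numbers $q^rJ(F,c)/2$ sum to at most one. Increase them arbitrarily to a probability distribution $\Psi(\cdot|c)$. This kernel satisfies (5). ∎
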